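\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Nw}{\mathcal N}

\begin{document}
\title{Value semigroups and henselization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A valuation centered in a local domain extends uniquely to a quotient of the henselization. The value group does not change, but the value semigroup may grow. We determine all the changes that can occur. A pair of semigroups $S\subseteq S'$ arises in this way if and only if every element of $S'$ is the last increment of a suitable convex sequence of elements of $S$. No hypothesis is made on the rank, the characteristic or the ring. When the semigroups are finitely generated, the pair is realized on a localized polynomial ring over any field. The condition comes from Newton polygons, and the realization from symmetric functions of the roots of the generic Nagata polynomial. We also show that finite generation neither ascends to the henselization nor descends from it: a free semigroup can acquire as a face the Newton--Okounkov semigroup of any projective variety.
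\end{abstract}

\maketitle

\section{Introduction}

The value semigroup is the basic numerical invariant of a valuation centered in a local domain. In Teissier's approach to local uniformization \cite{T} it defines the toric variety to which a singularity degenerates. That approach replaces the ring by its henselization and then by its completion, so one needs to know what happens to the semigroup along the way. This paper answers the question for the henselization.

\subsection*{The two semigroups of a valuation}
Let $\Phi$ be a totally ordered abelian group. A \emph{semigroup} is a subset of $\Phi_{\geq0}$ which contains $0$ and is closed under addition. Let $(R,\m)$ be a local domain, not necessarily noetherian. Let $\nu$ be a valuation of its fraction field, with values in $\Phi$, which is \emph{centered in} $R$, that is, nonnegative on $R$ and positive on $\m$.

De Felipe and Teissier \cite[Theorem 1]{FT} proved that there is a unique prime $H(\nu)$ of the henselization $R^h$, lying over $(0)$, such that $\nu$ extends to a valuation $\tilde\nu$ centered in $R^h/H(\nu)$. This extension is unique and has the same value group as $\nu$. We thus have two semigroups generating the same group:
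\[
\Gamma(R,\nu)=\nu(R\setminus\{0\})\ \subseteq\ \Gamma^h(R,\nu)=\tilde\nu\bigl(R^h\setminus H(\nu)\bigr).
\]
We write $\alpha\gg\tau$ when $\alpha>N\tau$ for every $N\in\N$.

\begin{defn}
A \emph{Newton chain} in a semigroup $S$ is a sequence $0=s_0,s_1,\dots,s_n$ of elements of $S$, with $n\geq1$, whose increments $\omega_j=s_j-s_{j-1}$ satisfy:
\begin{enumerate}
\item $\omega_1\leq\omega_2\leq\dots\leq\omega_n$;
\item if $n\geq2$, then $\omega_n-\omega_{n-1}\gg\tau$ for some nonzero $\tau\in S$.
\end{enumerate}
The \emph{Newton hull} $\Nw(S)$ is the set of last increments $\omega_n$ of the Newton chains in $S$.
\end{defn}

Chains with $n=1$ show that $S\subseteq\Nw(S)$. Our main result is the following.

\begin{mainthm}\label{main}
Let $S\subseteq S'$ be semigroups in a totally ordered abelian group.
\begin{enumerate}
\item There exist a local domain $R$ and a valuation $\nu$ centered in $R$ with $\Gamma(R,\nu)=S$ and $\Gamma^h(R,\nu)=S'$ if and only if $S'\subseteq\Nw(S)$.
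\item If this condition holds and $S$, $S'$ are finitely generated, then for any field $k$ one can take $R=k[X_1,\dots,X_N]_{(X_1,\dots,X_N)}$ for some $N$.
\end{enumerate}
\end{mainthm}

There is also a relative form (Proposition \ref{step}). Starting from any $(R,\nu)$, one can add to $\Gamma^h$ any prescribed element of $\Nw(\Gamma)$, without changing $\Gamma$, by adjoining finitely many variables to $R$. So $\Nw(S)$ is the exact range of the values that henselization can create within the class of noetherian rings too, for every semigroup $S$ which occurs in that class.

\subsection*{Motivation}
For a noetherian ring and a valuation of rank one the two semigroups coincide; see \cite[Lemma 1.2]{C}. In higher rank, Herrera Govantes, Olalla Acosta, Spivakovsky and Teissier \cite[\S7]{HOST} compare the graded algebras of an excellent ring and of its local \'etale extensions through the notion of \emph{scalewise birational} extension. For semigroups this notion says that for each $\gamma\in\Gamma^h$ there is $s\in\Gamma$, in the convex subgroup generated by $\gamma$, with $\gamma+s\in\Gamma$. Cutkosky \cite[Theorem 1.5]{C} constructed a valuation on a regular local ring of dimension three whose semigroup grows under henselization, and still does so on every regular birational model dominating that ring. De Felipe and Teissier proposed in the introduction of \cite{FT} to study these changes. Theorem \ref{main} classifies them. Its condition is strictly stronger than scalewise birationality (Remark \ref{scale} and Example \ref{plane}).

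Two things are not done here. We do not treat the conjecture of \cite{HOST} on extensions to the completion. Nor do we characterize the semigroups of noetherian local domains, a problem studied in \cite{CT}. Accordingly, for noetherian rings our classification of \emph{pairs} is complete in the finitely generated case, but not in general.

\subsection*{Strategy of the proof}
Up to a unit, an element of $R^h/H(\nu)$ is a polynomial $h(\sigma)$ in the distinguished root of a Nagata polynomial. The vertices of the Newton polygon of its characteristic polynomial have ordinates in $\Gamma$. After modifying $h$, the value of $h(\sigma)$ corresponds to a side of length one, well separated from the preceding side. The intermediate points of the earlier sides need not lie in $\Gamma$. We approximate them, with an error bounded by the values of the derivative at the other roots, and absorb this error in a convex correction. This produces a Newton chain. Isolated slopes of Newton polygons are used to compute in the henselization of a valued field in \cite{KL}; see also \cite{ALN} for a constructive treatment of the theorem of \cite{FT}.

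Conversely, given a Newton chain, we take the generic Nagata polynomial with roots $\xi_1,\dots,\xi_n$, and attach to each $\xi_j$ a variable $y_j$ of value $\omega_j$. Our ring consists of symmetric functions of the pairs $(\xi_j,y_j)$. As in the classical proof of the fundamental theorem on symmetric polynomials, their leading exponents are nonincreasing, so only the partial sums $s_j$ are seen. Henselization singles out one root. This releases the last increment $\omega_n$ and nothing else.

\subsection*{Applications of our method}
We compute $\Nw(S)$ in closed form when $S$ generates each convex subgroup of a group of finite rank. Under a weaker hypothesis we realize the finitely generated pairs by rational valuations, which are the ones used in \cite{T}. Finally, Newton's method shows how far $\Gamma^h$ can be from finitely generated when $\Gamma$ is as simple as possible. Newton--Okounkov semigroups are recalled in Section \ref{fg}.

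\begin{mainthm}\label{murphy}
Let $k$ be algebraically closed. Let $Y\subseteq\mathbf P^{n-1}_k$ be an irreducible projective variety of dimension $e-1\geq1$ with an admissible flag, and let $O(Y)\subset\Z^e$ be the Newton--Okounkov semigroup of its homogeneous coordinate ring. There is a valuation $\nu$ centered in $R=k[X_1,\dots,X_n]_{(X_1,\dots,X_n)}$, with value group $\Z^n_{\rm lex}$, such that
\[
\Gamma(R,\nu)\cong\N^n\qquad\text{and}\qquad\Gamma^h(R,\nu)\cap(\{0\}\times\Z^e)=\{0\}\times O(Y).
\]
\end{mainthm}

\subsection*{Organization of the paper}
Section \ref{nec} proves that the condition of Theorem \ref{main} is necessary, and Section \ref{suf} that it is sufficient. Section \ref{app} contains the computation of the hull and the rational realization. Theorem \ref{murphy} is proved in Section \ref{fg}.

\section{Nagata polynomials and Newton polygons}\label{nec}

We fix a local domain $(R,\m)$ with fraction field $K$ and a valuation $\nu$ centered in $R$, and write $\Gamma$, $\Gamma^h$ for the two semigroups. The goal of this section is the following.

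\begin{proposition}\label{necessity}
We have $\Gamma^h\subseteq\Nw(\Gamma)$.
\end{proposition}

A \emph{Nagata polynomial} is a monic $F\in R[X]$ with $F(0)\in\m$ and $F'(0)\notin\m$. The ring $R^h$ is the inductive limit of the rings $(R[X]/(F))_{(\m,X)}$; see \cite{L} and \cite[\S2]{FT}. Embed $R^h/H(\nu)$ in an algebraic closure $\overline K$ of $K$, and extend $\tilde\nu$ to a valuation of $\overline K$, again denoted by $\nu$.

Let $\gamma\in\Gamma^h\setminus\Gamma$. Then $\gamma=\nu(h(\sigma))>0$, where $h\in R[X]$ and $\sigma$ is a root of positive value of a Nagata polynomial $F$. Write
\[
F=(X-\xi_1)\cdots(X-\xi_d),\qquad \xi_d=\sigma .
\]
The roots are integral over $R$, so their values are nonnegative. Since $\nu(F'(\sigma))=0$, we have $\nu(\xi_j)=0$ for $j<d$. Moreover $\sigma\neq0$ because $\gamma\notin\Gamma$. Hence $\tau=\nu(F(0))$ is a nonzero element of $\Gamma$. Let
\[
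\Psi=\{\alpha\in\nu(\overline K^*)\mid\gamma\gg|\alpha|\}
\]
be the largest convex subgroup which does not contain $\gamma$.

\begin{lemma}\label{separate}
We can choose $h$ so that each index $j<d$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\nu(h(\xi_j))>\gamma$, the value $\infty$ being allowed;
\item[(b)] $\gamma-\nu(h(\xi_j))\gg\tau$, and both $\tau$ and $\nu(F'(\xi_j))$ belong to $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=(F(X)-F(0))/X$. We have $\nu(G(\sigma))=0$, while $G(\xi_j)=-F(0)/\xi_j$ has value $\tau$ for $j<d$. The polynomial $h_M=h\cdot(F'G)^M$ therefore has value $\gamma$ at $\sigma$, and
\[
\nu(h_M(\xi_j))=\nu(h(\xi_j))+M\rho_j,\qquad \rho_j=\nu(F'(\xi_j))+\tau>0 .
\]
For a given $j$, either this exceeds $\gamma$ for all large $M$, or it is at most $\gamma$ for all $M$. In the second case $\gamma\geq\gamma-\nu(h_M(\xi_j))\gg\rho_j$ for every $M$, which gives (b). Replace $h$ by $h_M$ with $M$ large.
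\end{proof}

Number the roots so that (b) holds exactly for $j=1,\dots,r$, and so that the values $\eta_j=\nu(h(\xi_j))$ satisfy $0\leq\eta_1\leq\dots\leq\eta_r$.

\begin{lemma}\label{vertex}
Let $g\in R[X]$. Let $I\subseteq\{1,\dots,d\}$ be such that each $\nu(g(\xi_i))$, $i\in I$, is finite and smaller than each $\nu(g(\xi_j))$, $j\notin I$. Then $\sum_{i\in I}\nu(g(\xi_i))\in\Gamma$.
\end{lemma}

\begin{proof}
The elementary symmetric function of degree $|I|$ of the $g(\xi_j)$ belongs to $R$. Its unique term of least value is $\prod_{i\in I}g(\xi_i)$.
\end{proof}

Applying this twice to $h$ gives
\begin{equation}\label{side}
c_r:=\eta_1+\dots+\eta_r\in\Gamma,\qquad c_r+\gamma\in\Gamma .
\end{equation}
In particular $r\geq1$. Applying it to $F'$ shows that the sum $t$ of those $\nu(F'(\xi_j))$ which lie in $\Psi$ is an element of $\Gamma\cap\Psi$.

\begin{lemma}\label{between}
For $0\leq i<r$ there is $c_i\in\Gamma$ of the form $c_i=\eta_1+\dots+\eta_i+\epsilon_i$ with $0\leq\epsilon_i\leq t$.
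\end{lemma}

\begin{proof}
Let $u(X)=U_0+U_1X+\dots+U_{d-1}X^{d-1}$ have indeterminate coefficients. Let $E_i\in R[U]$ be the elementary symmetric function of degree $i$ of the $d$ elements $u(\xi_j)h(\xi_j)$, and let $c_i$ be the least value of a coefficient of $E_i$. Since $\eta_1,\dots,\eta_i$ are the $i$ smallest of the $\nu(h(\xi_j))$, we have $c_i\geq\eta_1+\dots+\eta_i$.

Now specialize $u$ to $\sum_{j\leq i}F(X)/(X-\xi_j)$. The coefficients of this polynomial have nonnegative values. It takes the value $F'(\xi_j)$ at $\xi_j$ for $j\leq i$, and vanishes at $\xi_j$ for $j>i$. Thus $E_i$ specializes to $\prod_{j\leq i}F'(\xi_j)h(\xi_j)$, and
\[
c_i\leq\sum_{j\leq i}\bigl(\eta_j+\nu(F'(\xi_j))\bigr)\leq\eta_1+\dots+\eta_i+t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{necessity}]
Put $\epsilon_r=0$. Let $l$ be the number of indices $j\leq r$ with $\eta_j\in\Psi$, and set
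\[
q_i=c_i+(r-i)^2t\in\Gamma\qquad(l\leq i\leq r).
\]
We claim that $0,\ q_l,\ q_{l+1},\dots,q_r,\ q_r+\gamma$ is a Newton chain in $\Gamma$. Its last term lies in $\Gamma$ by \eqref{side}, and its first increment $q_l$ lies in $\Psi$.

If $l=r$, the only other increment is $\gamma$, and $\gamma-q_l\gg\tau$ because $\tau\in\Psi$.

Suppose $l<r$. The second increment is congruent to $\eta_{l+1}$ modulo $\Psi$, so it exceeds the first. For $l<i<r$ we have
\[
q_{i+1}-2q_i+q_{i-1}=(\eta_{i+1}-\eta_i)+(\epsilon_{i+1}-2\epsilon_i+\epsilon_{i-1})+2t\geq0 .
\]
Finally $q_r-q_{r-1}=\eta_r-\epsilon_{r-1}-t\leq\eta_r$, and $\gamma-\eta_r\gg\tau$. This proves the claim, and so $\gamma\in\Nw(\Gamma)$.
\end{proof}

\begin{remark}\label{scale}
In a Newton chain with last increment $\gamma$ we have $\gamma=s_n-s_{n-1}$ and $s_{n-1}\leq(n-1)\gamma$. So Proposition \ref{necessity} implies that $\Gamma\subseteq\Gamma^h$ is scalewise birational for every local domain. It also recovers the equality of value groups of \cite{FT}, which its proof does not use.
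\end{remark}

\section{Realization of Newton chains}\label{suf}

\subsection{Computing the extended valuation with power series}
If a local domain $R_2$ dominates $R_1$ and their valuations are compatible, then the extended valuations are compatible with the map $R_1^h\to R_2^h$, by uniqueness. Hence $\Gamma^h$ is increasing under domination. Since henselization commutes with filtered unions of local rings, so do both $\Gamma$ and $\Gamma^h$.

Assume for the moment that $R$ is noetherian. Then $A=R^h/H(\nu)$ is a noetherian henselian local domain. Let $Z$ be a finite family of variables with positive weights $w$ in $\Phi$. For a nonzero series put
\[
\nu_w\Bigl(\sum_\alpha c_\alpha Z^\alpha\Bigr)=\min_\alpha\bigl(\tilde\nu(c_\alpha)+\langle\alpha,w\rangle\bigr),\qquad c_\alpha\in A .
\]

\begin{lemma}\label{gauss}
This formula defines a valuation centered in $A[[Z]]$. Let $R'$ be a local subring dominated by $A[[Z]]$, and let $\nu'$ be the restriction of $\nu_w$ to $R'$. The inclusion extends to a unique local homomorphism $\iota\colon R'^h\to A[[Z]]$, and $\tilde\nu'=\nu_w\circ\iota$.
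\end{lemma}

\begin{proof}
The semigroup of $A$ is well ordered because $A$ is noetherian. By Dickson's lemma the $\langle\alpha,w\rangle$ form a well ordered set, and each of them comes from finitely many $\alpha$. The sum of two well ordered subsets of $\Phi$ is well ordered, and each of its elements has finitely many decompositions \cite{N}. So the minimum exists and is attained finitely often. Thus every nonzero series is the sum of a polynomial and a series of strictly larger value. Multiplicativity now follows from the familiar case of polynomials, and the valuation is clearly centered.

The ring $A[[Z]]$ is henselian, since it is $(Z)$-adically complete and $A$ is henselian. This gives $\iota$. The last assertion is the uniqueness in \cite[Theorem 1]{FT}.
\end{proof}

\subsection{The generic Nagata polynomial}\label{generic}
Let $n\geq2$, and take variables $a_1,\dots,a_n,y_1,\dots,y_n$. Put $\xi_j=1+a_j$ for $j<n$ and $\xi_n=a_n$. Define elements $e_i,x_i\in\Z[a,y]$, for $0\leq i<n$, by
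\[
F(X)=\prod_{j=1}^n(X-\xi_j)=X(X-1)^{n-1}+\sum_{i=0}^{n-1}e_iX^i,\qquad
x_i=\sum_{j=1}^n\xi_j^{\,i}y_j .
\]
They have no constant term. They are algebraically independent over any field, because the $\xi_j$ are algebraic over them and the $y_j$ are then recovered by inverting a Vandermonde matrix. For a local domain $(R,\m)$ set
\[
R'=R[e,x]_{(\m,e,x)}\subset R[a,y]_{(\m,a,y)} .
\]
This is a localized polynomial ring in $2n$ variables over $R$, and $F$ is a Nagata polynomial over it.

The symmetric group $\Sy_n$ acts on $\Z[a,y]=\Z[\xi,y]$ by permuting the pairs $(\xi_j,y_j)$, and it fixes the $e_i$ and the $x_i$. The stabilizer $\Sy_{n-1}$ of $n$ permutes the variables $a_j$ and $y_j$, so it also acts on power series.

\begin{proposition}\label{step}
Let $\nu$ be a valuation centered in a local domain $R$, with semigroups $\Gamma$ and $\Gamma^h$. Let $\gamma\in\Nw(\Gamma)\setminus\Gamma$. For some $n$, the valuation $\nu$ extends to a valuation $\nu'$ centered in $R'$ such that
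\[
\Gamma(R',\nu')=\Gamma,\qquad\Gamma^h(R',\nu')=\Gamma^h+\N\gamma .
\]
\end{proposition}

\begin{proof}
Choose a Newton chain $s_0,\dots,s_n$ in $\Gamma$ with increments $\omega_1,\dots,\omega_n=\gamma$. After deleting repeated zeros, all increments are positive. We have $n\geq2$ because $\gamma\notin\Gamma$. Let $0\neq\tau\in\Gamma$ satisfy $\omega_n-\omega_{n-1}\gg\tau$. Give every $a_j$ the weight $\tau$ and $y_j$ the weight $\omega_j$. Let $\nu'$ be the restriction to $R'$ of the resulting monomial extension of $\nu$.

The ring $R$ is the filtered union of the noetherian local subrings which it dominates and whose semigroups contain $\tau$ and the $s_j$. The construction commutes with this union. We may therefore assume that $R$ is noetherian, and use $A$, $\nu_w$ and $\iota\colon R'^h\to A[[a,y]]$ from Lemma \ref{gauss}. By the uniqueness of $\iota$, its image is fixed by $\Sy_{n-1}$.

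\smallskip
\emph{Upper bound on the henselization.}
Let $P=\sum_mP_my^m$ be a nonzero series fixed by $\Sy_{n-1}$, with $P_m\in A[[a]]$. Choose $m\in\N^n$ such that
\[
\nu_w(P)=\nu_w(P_m)+\langle m,\omega\rangle .
\]
Rearranging $m_1,\dots,m_{n-1}$ in nonincreasing order does not increase $\langle m,\omega\rangle$, because the $\omega_j$ are nondecreasing. It does not change $\nu_w(P_m)$, because $P$ is invariant and the $a_j$ have equal weights. So we may assume $m_1\geq\dots\geq m_{n-1}$. Then
\begin{equation}\label{abel}
\langle m,\omega\rangle=\sum_{j=1}^{n-2}(m_j-m_{j+1})s_j+m_{n-1}s_{n-1}+m_n\gamma\ \in\ \Gamma+\N\gamma .
\end{equation}
Since $\nu_w(P_m)\in\Gamma^h+\N\tau=\Gamma^h$, we obtain $\Gamma^h(R',\nu')\subseteq\Gamma^h+\N\gamma$.

\smallskip
\emph{The semigroup of $R'$.}
Suppose now that $P\in R[e,x]$, so that $P$ is a polynomial fixed by $\Sy_n$. Choose $m$ as above. We claim that $m_{n-1}\geq m_n$.

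Let $\pi$ be the transposition of $n-1$ and $n$, and put $m'=\pi m$, so that $P_{m'}=\pi(P_m)$. As $\pi$ is an automorphism of $\Z[a]$, the coefficients of $P_m$ and those of $P_{m'}$ generate the same ideal of $R$. In particular they have the same least value, and so
\[
\nu_w(P_{m'})\leq\nu_w(P_m)+(\deg P_{m'})\,\tau .
\]
If $m_{n-1}<m_n$, then
\[
\langle m,\omega\rangle-\langle m',\omega\rangle=(m_n-m_{n-1})(\omega_n-\omega_{n-1})\gg\tau .
\]
The term $P_{m'}y^{m'}$ would then have value smaller than $\nu_w(P)$, which is absurd. This proves the claim.

The last two terms of \eqref{abel} now add up to $(m_{n-1}-m_n)s_{n-1}+m_ns_n\in\Gamma$. Also $\nu_w(P_m)\in\Gamma+\N\tau=\Gamma$. Hence $\Gamma(R',\nu')=\Gamma$.

\smallskip
\emph{The value $\gamma$ is attained.}
The polynomial $F$ has a root $\sigma$ in the maximal ideal of $R'^h$. Necessarily $\iota(\sigma)=\xi_n$, since the other $\xi_j$ are units. Write $F=(X-\sigma)\sum_ig_iX^i$ with $g_i\in R'^h$. Then $\iota$ maps $\sum_ig_iX^i$ to $G=\prod_{j<n}(X-\xi_j)$, and
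\begin{equation}\label{release}
\iota\Bigl(\sum_ig_ix_i\Bigr)=\sum_{j=1}^nG(\xi_j)y_j=G(\xi_n)\,y_n .
\end{equation}
As $G(\xi_n)$ is a unit, this element has value $\gamma$. Finally $\Gamma^h\subseteq\Gamma^h(R',\nu')$ because $R'$ dominates $R$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Necessity is Proposition \ref{necessity}. Conversely, assume $S'\subseteq\Nw(S)$, and let $k$ be a field. Choose nonzero generators $(\alpha_i)$ of $S$. Let $R_0$ be the localization at the origin of the polynomial ring over $k$ in variables $z_i$, with the monomial valuation which gives $z_i$ the value $\alpha_i$. Both semigroups of $R_0$ equal $S$. For finitely many variables this follows from Lemma \ref{gauss} with $A=k$, and the general case is a filtered union.

Well-order a subset of $S'\setminus S$ which generates $S'$ over $S$. Apply Proposition \ref{step} to its elements in turn, taking unions at limit ordinals. The semigroup $\Gamma$ stays equal to $S$ throughout, so each step is legitimate. At the end $\Gamma^h=S'$. This proves (1). If $S$ and $S'$ are finitely generated, only finitely many variables are needed, which proves (2).\qed

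\begin{corollary}\label{range}
The Newton hull of a semigroup is a semigroup. If $S$ is the value semigroup of a noetherian local domain, then $\Nw(S)$ is the union of the $\Gamma^h(R,\nu)$ over all noetherian $R$ and all $\nu$ with $\Gamma(R,\nu)=S$. The same holds with ``excellent'' or ``regular'' in place of ``noetherian''.
\end{corollary}

\begin{proof}
By Proposition \ref{step}, any two elements of $\Nw(S)$ lie in a common $\Gamma^h(R,\nu)$ with $\Gamma(R,\nu)=S$. This semigroup is contained in $\Nw(S)$ by Proposition \ref{necessity}. The remaining assertions hold because the three properties pass from $R$ to $R'$.
\end{proof}

\section{Applications}\label{app}

\subsection{The Newton hull in closed form}
Suppose that $\Phi$ has finite rank, with convex subgroups $0=\Psi_0\subset\Psi_1\subset\dots\subset\Psi_r=\Phi$.

\begin{proposition}\label{closed}
Let $S$ be a well ordered semigroup such that $S\cap\Psi_i$ generates $\Psi_i$ for every $i$. For $1\leq i<r$ put $b_i=\min(S\setminus\Psi_i)$. Then $\Nw(S)\cap\Psi_1=S\cap\Psi_1$. For $1\leq i<r$, an element $\gamma\in\Psi_{i+1}\setminus\Psi_i$ belongs to $\Nw(S)$ if and only if $\gamma\geq b_i$ in $\Phi/\Psi_i$.
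\end{proposition}

\begin{proof}
A Newton chain with $n\geq2$ has its last increment outside $\Psi_1$, which gives the first assertion. In any Newton chain, the first increment outside $\Psi_i$ is congruent modulo $\Psi_i$ to an element of $S\setminus\Psi_i$. This gives the necessity in the second assertion.

For the converse write $b=b_i$, and denote by a bar the class in the archimedean group $\Psi_{i+1}/\Psi_i$, which we embed in $\mathbf R$. If $\bar\gamma=\bar b$, there is $c\in S\cap\Psi_i$ with $c+\gamma\in S$, and $0,c,c+\gamma$ is a Newton chain.

Suppose $\bar\gamma>\bar b$. Choose $s\in S\cap\Psi_{i+1}$ with $s+\gamma\in S$. Adding $b$ to $s$, we may assume $\bar s\geq\bar b$. There are positive integers $M,D$ such that
\[
0\leq M\bar s-D\bar b<\bar\gamma-\bar b .
\]
This is clear if $\bar s/\bar b$ is rational. Otherwise it follows from the density of the multiples of $\bar s/\bar b$ modulo $1$. Choose $c\in S\cap\Psi_i$ with $\eta=Ms+c-Db\geq0$. The sequence
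\[
0,\ b,\ 2b,\ \dots,\ (D-1)b,\ Ms+c,\ Ms+c+\gamma
\]
lies in $S$ and has increments $b,\dots,b,b+\eta,\gamma$. It is a Newton chain, since $\bar\gamma>\bar b+\bar\eta$ and $S\cap\Psi_i\neq\{0\}$.
\end{proof}

For such semigroups, henselization preserves the part $S\cap\Psi_1$ and the least positive element of the image of $S$ in each $\Phi/\Psi_i$. By Theorem \ref{main} it is subject to no other constraint.

\begin{example}\label{plane}
Let $\Phi=\Z^2_{\rm lex}$. The hull of $\N^2$ is the whole of $\Phi_{\geq0}$. So every finitely generated semigroup containing $\N^2$ is obtained from $\N^2$ by henselizing a regular local ring.

In contrast, let $S$ be generated by $(0,1)$, $(2,0)$ and $(3,0)$. The inclusion $S\subset\N^2$ is scalewise birational, and is an equality on $\Psi_1$. But $(1,0)\notin\Nw(S)$, so no henselization induces it.
\end{example}

\subsection{Rational valuations}
The valuations constructed in Section \ref{suf} usually have a residue field transcendental over that of the ring. A valuation is \emph{rational} when the two residue fields coincide.

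\begin{proposition}\label{rational}
Let $\{0\}\neq S\subseteq S'\subseteq\Nw(S)$, with $S$ and $S'$ finitely generated, and let $\Phi$ be the group generated by $S$. Let $\Delta$ be the smallest convex subgroup containing a nonzero element of $S$. If $S\cap\Delta$ generates $\Delta$, then the valuation in Theorem \ref{main}.(2) can be chosen rational.
\end{proposition}

\begin{proof}
A bar now denotes the class modulo $\Delta$. Fix $0\neq\tau_0\in S\cap\Delta$, and finitely many generators of $S'$ over $S$ which lie outside $S$.

For each such generator $\gamma$ take a Newton chain with positive increments $\omega_1,\dots,\omega_n=\gamma$. Then $n\geq2$ and $\bar\omega_{n-1}<\bar\omega_n$. Call a subset $I\subseteq\{1,\dots,n\}$ \emph{initial} if $\bar\omega_i\leq\bar\omega_j$ whenever $i\in I$ and $j\notin I$. For such a subset, $\sum_{i\in I}\omega_i\equiv s_{|I|}$ modulo $\Delta$. Every nonempty initial subset contains an index smaller than $n$, and $S\cap\Delta$ generates $\Delta$. So, after adding a suitable element of $S\cap\Delta$ to each of $\omega_1,\dots,\omega_{n-1}$, we have
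\begin{equation}\label{initial}
\sum_{i\in I}\omega_i\in S\qquad\text{for every initial subset }I .
\end{equation}

Take variables $z_i$ whose weights are nonzero generators of $S$. For each $\gamma$ take a block of variables $a_j,y_j$ as in Subsection \ref{generic}, with weights $\tau_0$ and $\omega_j$. Let $Z$ be the family of all these variables, $w$ the weight, and
\[
R=k[z,e,x]_{(z,e,x)}\subset k[[Z]].
\]
For each variable $Z_\lambda$ choose a unit $u_\lambda\in k[[t^{\tau_0}]]$, in such a way that the $u_\lambda$ are algebraically independent over $k(t^\Phi)$. This is possible because $k(t^\Phi)$ has finite transcendence degree over $k$. The substitution $Z_\lambda\mapsto u_\lambda t^{w(Z_\lambda)}$ defines a local homomorphism $\phi$ from $k[[Z]]$ to the ring of Hahn series $k[[t^{\Phi_{\geq0}}]]$. It is injective on $k[Z]$, hence on every subring of $k[[Z]]$ which contains $k[Z]$ and is algebraic over it. The $t$-adic order therefore induces a rational valuation $\nu$ centered in $R$. Its extension $\tilde\nu$ is computed through $R^h\to k[[Z]]$ and $\phi$. The $z_i$ and formula \eqref{release} show that $S\subseteq\Gamma(R,\nu)$ and $S'\subseteq\Gamma^h(R,\nu)$.

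Split $Z$ into the variables $Z'$ with weight in $\Delta$ and the others, $Z''$. Let $D$ be the henselization of $k[Z']_{(Z')}$. The image of $R^h$ lies in the henselian ring $D[[Z'']]$. Let $P\neq0$ be in this image, and let $P_0$ be the sum of its terms of least weight modulo $\Delta$. Then $P_0\in D[Z'']$, which is algebraic over $k[Z]$, so $\phi(P_0)\neq0$. The support of $\phi(P_0)$ lies in a single coset of $\Delta$, and that of $\phi(P-P_0)$ lies in larger cosets. Hence the order of $\phi(P)$ belongs to $w(M)+\N\tau_0$ for some monomial $M$ of $P_0$.

Regard $P$ as a series in $z,y$ with coefficients in $k[[a]]$. For each block, the set of exponents which occur is stable under $\Sy_{n-1}$. If $P\in k[z,e,x]$, it is stable under $\Sy_n$. The weights of the $a_j$ lie in $\Delta$. So, by minimality, the exponent $m$ of $M$ in the $y$-variables of a block satisfies
\[
\bar\omega_i<\bar\omega_j\ \Longrightarrow\ m_i\geq m_j
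\]
for all $i,j<n$, and for all $i,j\leq n$ if $P\in k[z,e,x]$. Therefore the sets $\{j<n\mid m_j\geq l\}$, for $l\geq1$, are initial. By \eqref{initial} this gives $\langle m,\omega\rangle\in S+\N\gamma$. If $P\in k[z,e,x]$, the sets $\{j\leq n\mid m_j\geq l\}$ are initial too, and $\langle m,\omega\rangle\in S$. Summing over the blocks, we obtain $\Gamma^h(R,\nu)\subseteq S'$ and $\Gamma(R,\nu)\subseteq S$.
\end{proof}

\section{Finite generation and the henselization}\label{fg}

Let $k$ be algebraically closed and let $Y\subseteq\mathbf P^{n-1}_k$ be irreducible of dimension $e-1$. An \emph{admissible flag} is a chain of irreducible subvarieties $Y=Y_0\supset Y_1\supset\dots\supset Y_{e-1}=\{y\}$, with $Y_i$ of codimension $i$ in $Y$ and smooth at $y$. A form $P$ which does not vanish on $Y$ has a vector $v(P)\in\N^{e-1}$ of successive vanishing orders along the flag. The semigroup $O(Y)$ is the set of all pairs $(v(P),\deg P)$; see \cite[\S1]{LM}.

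To prove Theorem \ref{murphy} we make each member of the flag an analytic branch of an \emph{irreducible} complete intersection. Perturbing equations modulo the square of a Jacobian is Tougeron's device \cite{To}. The idea of improving an algebraic model in this way while keeping its analytic germ comes from work on class groups \cite{PS,BN}. Flags of complete intersections are used to obtain simplicial Newton--Okounkov bodies in \cite{AKL}.

\begin{proof}[Proof of Theorem \ref{murphy}]
Put $c=n-e$. For $1\leq i<n$ let $I_i\subset k[X]$ be the ideal of the cone over $Y_{\max(i-c,0)}$. Let $L$ be the line over $y$.

\smallskip
\emph{A reducible flag.}
Choose successively general forms $f_i\in I_i$ of large degree, $1\leq i<n$. At the generic point of $L$ they are a regular system of parameters, and there $f_1,\dots,f_i$ generate $I_i$ for $i\geq c$.

By induction, $V(f_1,\dots,f_i)$ has pure codimension $i$ and is generically smooth. Indeed, $V(I_i)$ has codimension at least $i$, and the forms of large degree in $I_i$ define an immersion of its complement in $\mathbf P^{n-1}$. Bertini's theorem thus takes care of the components not contained in $V(I_i)$. The only other possible component is $V(I_i)$ itself, which contains $L$, where smoothness is already known.

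In particular $V(f_1,\dots,f_{n-1})$ is a generically reduced union of lines. Choose the coordinates so that $X_n$ vanishes on none of them. The matrix $J=(\partial f_i/\partial X_j)_{i,j<n}$ is then generically invertible on each line. With $\delta=\det J$, the forms $f_1,\dots,f_{n-1},\delta$ are a system of parameters. Hence $V(f_1,\dots,f_i,\delta)$ has codimension $i+1$ for $0\leq i<n$.

\smallskip
\emph{An irreducible flag.}
Put $g_i=f_i+\delta^2h_i$, where the $h_i$ are successively chosen general linear combinations of the monomials of degrees $2$ and $3$. We claim that $W_i=V(g_1,\dots,g_i)$ is integral of codimension $i$. Note that
\[
W_i\cap V(\delta)=V(f_1,\dots,f_i,\delta),
\]
so $V(\delta)$ contains no component of $W_i$. Assume the claim for $W_{i-1}$, which has dimension at least $2$. The function $f_i/\delta^2$ and the monomials of degrees $2$ and $3$ define an immersion of $W_{i-1}\setminus V(\delta)$ in a projective space. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{J}, the scheme $W_i\setminus V(\delta)$ is integral. So $W_i$ is an irreducible, generically reduced complete intersection, and hence is integral.

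\smallskip
\emph{Newton's method.}
Let $J^*$ be the adjugate of $J$, and let $U=(U_1,\dots,U_{n-1})$. Taylor's formula gives
\[
f\bigl(X+\delta\,(J^*U,0)\bigr)=f(X)+\delta^2\bigl(U+Q(U)\bigr),
\]
where the entries of $Q$ lie in $(U)^2k[X,U]$. By Hensel's lemma the system $U+Q(U)=h$ has a solution in $\m^2R^h$. The substitution $X\mapsto X+\delta\,(J^*U,0)$ then defines an endomorphism $\theta$ of $R^h$ with $\theta(f_i)=g_i$. It is the identity modulo $\m^2$. It is therefore an \'etale change of coordinates, and so an automorphism of $R^h$.

\smallskip
\emph{The valuation.}
For a nonzero form $P$, let $\mu(P)\in\N^n$ consist of its successive vanishing orders at $y$ along $f_1,\dots,f_{n-1}$, followed by its degree. For a nonzero power series take the lexicographic minimum over its homogeneous components. Distinct components have distinct values, so $\mu$ is a valuation centered in $k[[X]]$, and all its values there are values of forms.

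Let $\nu$ be the restriction of $\mu\circ\theta^{-1}$ to $R$. Then $\tilde\nu=\mu\circ\theta^{-1}$, and $\Gamma^h(R,\nu)$ is the set of values of forms. The first $c$ coordinates of $\mu(P)$ vanish exactly when the form $P$ does not vanish on $Y$, and then $\mu(P)=(0,v(P),\deg P)$. This proves the assertion on $\Gamma^h$.

We have $\nu(X_n)=(0,\dots,0,1)$ and $\nu(g_i)=(\varepsilon_i,\deg f_i)$, where $(\varepsilon_i)$ is the standard basis of $\Z^{n-1}$. These $n$ vectors form a basis of $\Z^n$. We show that they generate $\Gamma(R,\nu)$.

Let $\p_i$ be the center in $R$ of the valuation given by the first $i$ coordinates of $\nu$. The chain $0=\p_0\subset\p_1\subset\dots\subset\p_{n-1}\subset\m$ is strict, so $\p_i$ has height $i$. It contains the prime $(g_1,\dots,g_i)$, which has the same height, so the two are equal. Any $P\in R\setminus\p_{i-1}$ can thus be written as $P\equiv g_i^{\,a}P'$ modulo $\p_{i-1}$, with $a\in\N$ and $P'\notin\p_i$. Then $\nu(P)=a\,\nu(g_i)+\nu(P')$. Repeating this for $i=1,\dots,n-1$, we reach an element outside $\p_{n-1}$, whose value is a multiple of $\nu(X_n)$.
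\end{proof}

For instance, let $Y$ be a smooth plane cubic, with a point $y$ such that $\mathcal O_Y(1)(-3y)$ is not torsion. The largest vanishing order at $y$ of a form of degree $m\geq1$ which is nonzero on $Y$ is $3m-1$, so $O(Y)$ is not finitely generated; compare \cite[Example 1.7]{LM}. Thus $\N^3$ becomes a semigroup which is not finitely generated on the henselization of a regular local ring of dimension three. The opposite change occurs as well.

\begin{example}
Let $B=\{P\in k[s,z]\mid P(0,z)=P(1,z)\}$, the coordinate ring of a cylinder over a nodal cubic. Let $R$ be its localization at the maximal ideal defined by $P(0,0)=0$. Put
\[
x=s(s-1),\qquad g=x+(1-s)z+sz^2 .
\]
The polynomial $g$ is irreducible, since it is monic and quadratic in $s$ and has no root in $k[z]$. The pair $g,s$ is a regular system of parameters of $k[[s,z]]$. Let $\nu$ be induced by the lexicographic monomial valuation with $\nu(g)=(1,0)$ and $\nu(s)=(0,1)$.

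Let $P=g^nQ\in B$, with $n\geq1$ and $g\nmid Q$. The relation $z^nQ(0,z)=z^{2n}Q(1,z)$ forces $Q(0,0)=0$, so $\nu(P)\neq(n,0)$. On the other hand $x^jg^n\in B$ for all $j\geq1$. Hence
\[
\Gamma(R,\nu)=\{0\}\cup\{(n,j)\mid n\geq0,\ j\geq1\},
\]
which is not finitely generated. The image of $R^h$ in $k[[s,z]]$ contains the root $s$ of the Nagata polynomial $X^2-X-x$, and so it contains $g$. Therefore $\Gamma^h(R,\nu)=\N^2$.
\end{example}

\end{document}
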